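\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{On the bicanonical map of varieties of Albanese fiber dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\OO{\mathcal{O}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\bP{\mathbb{P}}
\newcommand\bC{\mathbb{C}}
\newcommand\fm{\mathfrak{m}}
\newcommand\hA{\widehat{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\begin{abstract}
Let $X$ be a variety of general type, of dimension at least $3$, whose Albanese map is a fibration in curves of genus $g\ge 3$ over a simple abelian variety. We prove that, if $\chi(\omega_X)\ge 2$, the bicanonical map is birational unless $\chi(\omega_X)$ divides $g$. For $\chi(\omega_X)\neq 3,4$, every exception is fibered by varieties of maximal Albanese dimension with $\chi=1$.
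\end{abstract}
\maketitle

\section{\bf Introduction}

Let $X$ be a smooth complex projective variety of general type, and let $\varphi_m$ be its $m$-canonical map. When the Albanese fibers of $X$ have small dimension, $\varphi_m$ is birational for quite small $m$. One can take $m=3$ in maximal Albanese dimension \cite{CH,JLT}, $m=4$ when the fibers are curves \cite{JS}, and $m=5$ for all irregular threefolds \cite{CCCJ}. For $m=2$ there are exceptions in every dimension, and the problem is to describe them. An irregular surface with $\chi(\omega_X)\ge2$ and non-birational $\varphi_2$ has a pencil of curves of genus $2$, by work of Catanese, Ciliberto, Francia and Mendes Lopes \cite{CFM,CCM,CM}. In higher dimension, the results of Barja--Lahoz--Naranjo--Pareschi \cite{BLNP} and Lahoz \cite{La} concern varieties of maximal Albanese dimension.

We treat the next case, in which the Albanese fibers are curves, assuming that the Albanese variety is simple. If these curves have genus $2$, then $\varphi_2$ is clearly not birational. We know of no earlier description of the other exceptions in dimension $\geq 3$. Our result is the following.

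\begin{thm}\label{main}
Let $X$ be a smooth projective variety of general type of dimension $n\ge3$. Assume that its Albanese map $a:X\to A$ is a fibration onto a simple abelian variety, with general fiber a curve of genus $g\ge3$, and that $\chi:=\chi(\omega_X)\ge2$. If $\varphi_2$ is not birational, then $\chi$ divides $g$, and one of the following holds for general $P\in\Pic^0(X)$.
\begin{itemize}
\item[(1)] The system $|K_X+P|$ is composed with a rational pencil. A smooth model $W$ of its general member has $\chi(\omega_W)=1$ and is generically finite over $A$, of degree $g/\chi+1$.
\item[(2)] Either $\chi=3$ and $|K_X+P|$ maps $X$ onto $\bP^2$, or $\chi=4$ and it maps $X$ onto a quadric cone.
\end{itemize}
\end{thm}

In particular $\varphi_2$ is birational whenever $\chi>g\ge3$. Case (1) occurs for all $n$ and $g$ (Example \ref{ex}). We have not been able to decide whether case (2) occurs, and we do not treat non-simple $A$.

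The fixed divisor studied in \ref{defs} and its Abel--Jacobi map come from \cite{BLNP}. For varieties fibered over an elliptic curve, Lemma \ref{fixed} and a tensor decomposition like that of Proposition \ref{tensor} were proved in \cite[\S4]{CCCJ}. The eigensheaf argument in Lemma \ref{divis} is that of \cite{CCJ} and \cite[\S3]{CCCJ}. Here we obtain the tensor decomposition over a simple abelian variety of any dimension, with the same factor for $X$ and for its general subvarieties. We then compare ranks on the Albanese fiber.

\section{\bf Proof of the main theorem}

\subsection{Reductions}\label{red}
Throughout, $X$ is as in Theorem \ref{main}. We write $K=K_X$, $q=\dim A=n-1\ge2$ and $\hA=\Pic^0(X)$. We denote by $C$ a general fiber of $a$ and by $\cP$ the Poincar\'e bundle. ``Free'' means base point free, and the zero divisor is free. We use the following facts.

\begin{itemize}
\item[(1)] The theorem is birational in nature, so we may replace $X$ by any higher smooth model. Since $a$ is surjective and $A$ is simple of dimension $\ge2$, every pencil on $X$ is rational.

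\item[(2)] (Koll\'ar \cite{Ko}.) Let $f:S\to Y$ be a surjective morphism of projective varieties with $S$ smooth. Let $N$ be free and $Q$ torsion on $S$. The sheaves $R^if_*\OO(K_S+N+Q)$ are torsion-free, they have no higher cohomology after an ample twist, and $Rf_*$ splits as their shifted sum. If $Y$ is smooth and the fibers are connected of dimension $d$, then $R^df_*\omega_S=\omega_Y$.

\item[(3)] Let $b:S\to A$ be a morphism from a smooth projective variety, let $N$ be free, and put $\cF=b_*\OO(K_S+N)$. By a cyclic cover, $\cF$ is a summand of the direct image of a canonical bundle. As $A$ is simple, the Chen--Jiang decomposition \cite{PPS} reads
$$\cF=\cF^+\oplus(\text{a sum of torsion line bundles}),$$
with $\cF^+$ M-regular. We call these line bundles the \emph{flat summands}. We have $H^q(\cF^+\otimes P)=0$ for all $P\in\hA$. Hence $\Hom(\cF^+,P)=0$, and the number of flat summands is $\sum_Ph^q(\cF\otimes P)$. The higher cohomology of $\cF\otimes P$ vanishes outside finitely many torsion points $P$ \cite{GL,Si}. The sheaf $\cF^+$ is generated by the sections of its general twists $\cF^+\otimes P$ \cite{PP}.

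\item[(4)] The contravariant Fourier--Mukai functor is an anti-equivalence \cite{Mu}. It takes $\cG=\cF^+$ to a torsion-free sheaf $\widehat\cG$ on $\hA$, with
$$\operatorname{Tor}_i(\widehat\cG,\bC_P)=H^i(\cG\otimes P)^*,\qquad \widehat\cG^{\,*}=p_{2*}(p_1^*\cG\otimes\cP)$$
(see \cite{PP}). Every completed stalk of $\widehat\cG$ is the completion of a graded module over a polynomial ring, generated in degree $0$ and having a linear resolution. Indeed, the transform of a canonical bundle is locally a linear complex \cite[Theorem 3.2]{GL}, and linearity passes to direct summands \cite{PS}.

\item[(5)] The sheaf $a_*\omega_X^{2}$ is $IT^0$, that is, none of its twists by $\hA$ has higher cohomology \cite{CH,LPS}. So each of its nonzero summands has a nonzero section.
\end{itemize}

Since $R^1a_*\omega_X=\OO_A$, facts (2) and (3) give
\begin{equation}\label{gen}
h^0(K+P)=\chi,\qquad h^1(K+P)=0
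\end{equation}
for all but finitely many $P\in\hA$.

\subsection{Definitions and lemmas}\label{defs}

\begin{defn}
Consider the base scheme in $X\times\hA$ of the systems $|K+P|$, over the open set where \eqref{gen} holds. Let $\cD$ be the closure of the sum, with multiplicities, of its divisorial components which dominate $X$. We write $D_P\subset X$ and $\cD_x\subset\hA$ for the fibers of $\cD$.
\end{defn}

For general $P$, the fixed part of $|K+P|$ is the sum of $D_P$ and a divisor independent of $P$. For a general pair $(P,P')$, the divisors $D_P$ and $D_{P'}$ have no common component.

\begin{lem}\label{fixed}
If $\cD\ne0$, then $\cD$ is reduced and irreducible. Moreover $\OO(\cD)=p_1^*\OO(D)\otimes\cP\otimes p_2^*\Lambda$ for a divisor $D$ on $X$ and a line bundle $\Lambda$ on $\hA$.
\end{lem}

\begin{proof}
Let $\cD'$ be an irreducible component of $\cD$. There is an endomorphism $\kappa$ of $\hA$ with $D'_{P'}-D'_P\sim\kappa(P'-P)$. It is nonzero because $D'_P$ is a fixed divisor, so it is an isogeny. For general $(P,P')$, put $P''=P+\kappa(P'-P)$. The inclusion
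$$|K+P|-D'_P+D'_{P'}\subset|K+P''|$$
is an equality by dimension. Hence $D_{P''}=D_P-D'_P+D'_{P'}$.

As $(P,P'')$ is a general pair, we get $D_P=D'_P$, and then $D_{P''}=D_{P'}$. If $\kappa\ne1$, then $1-\kappa$ is an isogeny and $(P',P'')$ is also a general pair, which is absurd. So $\kappa=1$, and the seesaw principle concludes.
\end{proof}

Let $s$ be the section defining $\cD$. Its restrictions are a section $s_P\in H^0(X,D+P)$ for each $P$, and a section $s(x)$ on $\hA$ for each $x\in X$.

\begin{lem}\label{divis}
Assume that $\varphi_2$ is not birational. Then $\cD\ne0$. If $L$ is a divisor with $h^0(2K-L-D)>0$, then
$$H^0(L+P)=s_P\cdot H^0(L-D)\quad\text{for general }P.$$
\end{lem}

\begin{proof}
Choose distinct points $x,y$, each general in $X$, with $\varphi_2(x)=\varphi_2(y)$. There is a constant $\lambda\ne0$ such that
$$u(x)u'(x)=\lambda\, u(y)u'(y)$$
for all $u\in H^0(K+P)$ and $u'\in H^0(K-P)$. Hence, for general $P$, the ratio $r(P)=u(x)/u(y)$ does not depend on $u$. It is a rational section of $\cP_x\otimes\cP_y^{-1}$, and
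$$\operatorname{div}(r)=\cD_x-\cD_y,\qquad r(P)r(-P)=\lambda .$$

Suppose that $\cD_x=\cD_y$. Then $r$ trivializes $\cP_x\otimes\cP_y^{-1}$. So $a(x)=a(y)$, $r$ is constant, and $\lambda=r^2$. Put $\cF=a_*\omega_X$. By \ref{red}(3), the relation $u(x)=r\,u(y)$ holds on the whole fiber of $\cF^+$ at $a(x)$. It also holds for a section $u\in H^0(K+P)$ spanning a flat summand. To see this, multiply $u$ by a nonzero $u'\in H^0(\cF^+\otimes P^{-1})$, which exists because $\chi>0$.

Thus $x,y\in C$ are not separated by $|K_C|$. So $C$ is hyperelliptic and $y=\iota(x)$, where $\iota$ is the induced birational involution of $X$ over $A$. Since $g\ge3$, both eigensheaves of $\iota$ on $a_*\omega_X^2$ are nonzero. By \ref{red}(5) both have sections, and the ratio of two such sections separates $x$ from $y$. This is a contradiction.

Therefore $\cD_x\ne\cD_y$, and Lemma \ref{fixed} applies. The divisors $\cD_x,\cD_y$ are reduced, and their difference changes sign under $-1$. So $\cD_x$ has a component $E$ such that $-E\subset\cD_y$ and $-E\not\subset\cD_x$. For general $P\in E$ we have $s_{-P}(y)=0$ and $s_{-P}(x)\ne0$.

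Fix $0\ne t\in H^0(2K-L-D)$ before choosing $x$. For $u\in H^0(L+P)$, the bicanonical section $u\,t\,s_{-P}$ vanishes at $y$, hence at $x$. So $u(x)=0$. As $\cD$ is irreducible, the pairs $(x,P)$ obtained in this way are dense in $\cD$. Hence, for general $P$, every section of $L+P$ vanishes on the reduced divisor $D_P$.
\end{proof}

From now on we assume that $\varphi_2$ is not birational. Passing to a higher model, we may write
$$|K+P|=|M|+Z+D_P\quad\text{for general }P,$$
where $M$ is free, $Z=\operatorname{div}(z)$ is fixed, and $K\sim M+Z+D$. The space $V=H^0(M)$ has dimension $\chi$. For a free divisor $N$ with $h^0(M-N)>0$ we put
$$\cF_N=a_*\OO(K+N),\qquad V_N=H^0(K+N-D).$$
Lemma \ref{divis} gives $H^0(K+N+P)=s_P\cdot V_N$ for general $P$.

\subsection{Multiplication by $s$}
For $P\in\hA$, let $j(P)$ be the order of vanishing of $s(x)$ at $P$ for general $x$. Thus $j(P)=0$ if and only if $s_P\ne0$.

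We call a smooth subvariety $S\subset X$ \emph{admissible} if $a(S)$ is not a point, and $S$ is either $X$ or a very general fiber of a rational map $X\dashrightarrow Y$ with irreducible fibers. A very general member of a free system with irreducible general member is admissible, being a fiber of a pencil.

\begin{prop}\label{tensor}
There is a torsion-free sheaf $\cU$ on $A$, of rank $\rho\ge1$, with the following property. Let $S$ be admissible, let $L=K_S+N$ with $N$ free on $S$, and put $V'=H^0(S,L-D)$. If $H^0(S,L+P)=s_P\cdot V'$ for general $P$, then
$$(a_*\OO_S(L))^+\cong\cU\otimes V'.$$
Moreover $H^{q-1}(\cU)\neq0$ if $j(0)>0$, and $h^0(\cU)=1$ if $j(0)=0$.
\end{prop}

\begin{proof}
We first show that $\{P: s_P|_S=0\}$ has codimension $\ge2$. This is clear for $S=X$. If it fails for the fibers $S_y$, then the subvarieties $S_y\times\{P\}$ contained in $\cD$ sweep out a dense subset of $\cD$. So $\cD$ is generically a pull-back from $Y\times\hA$. Then $D_P|_S$ is supported on a proper closed subset independent of the general $P$, and it takes only countably many classes. This is impossible, because $\hA\to\Pic^0(S)$ is nonzero.

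Put $\cG=(a_*\OO_S(L))^+$. We may assume $V'\neq0$. Multiplication by $s$ gives a map
$$V'\otimes\Lambda^{-1}\longrightarrow p_{2*}(p_1^*\OO(L)\otimes\cP)=\widehat\cG^{\,*}.$$
It is generically an isomorphism, and it is injective on the fiber at $P$ whenever $s_P|_S\ne0$. Both sheaves are reflexive, so it is an isomorphism. Hence $\widehat\cG\subset V'^*\otimes\Lambda$, with equality outside finitely many torsion points.

Fix $P$. Let $(R,\fm)$ be the completed local ring of $\hA$ at $P$, and let $E\subset V'^*\otimes R$ be the completed stalk of $\widehat\cG$. The space $H^0(\cG\otimes P)^*$ is spanned by evaluations at points of $S$. By Nakayama's lemma, $E$ is therefore generated by the elements $s(x)v(x)$ for $x\in S$, where $v(x)\in V'^*$ is evaluation at $x$. We claim that
\begin{equation}\label{loc}
E=V'^*\otimes\fm^{j(P)}.
\end{equation}
If $P$ is not torsion, then $E=V'^*\otimes R$. So some $s(x)$ is a unit and $j(P)=0$. Let $P$ be torsion. Since $S$ contains a very general point of $X$, the minimal order of $s(x)$ for $x\in S$ is $j:=j(P)$.

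By \ref{red}(4), $E$ is the completion of a graded module $E_0$ which is generated in degree $0$ and is $0$-regular. Its double dual is graded free, and $E_0^{**}/E_0$ has finite length. As $q\ge2$, this quotient is $H^1_\fm(E_0)$, which vanishes in degrees $\ge0$ by regularity. Thus $E_0=(E_0^{**})_{\ge0}$. It follows that
$$E=\bigoplus_i\fm^{j_i}e_i$$
for some basis $(e_i)$ of $V'^*\otimes R$, and $\min j_i=j$. Now reduce modulo $\fm^{j+1}$. For general $x\in S$, we find that $v(x)$ lies in the span of those $e_i \bmod\fm$ with $j_i=j$. The $v(x)$ span $V'^*$, so all $j_i$ are equal to $j$. This proves \eqref{loc}.

Hence $\widehat\cG=V'^*\otimes\Lambda\otimes I$, where the ideal $I$ has stalks $\fm_P^{j(P)}$ and does not depend on $S$ or $L$. Taking $S=X$ and $L=K$, we see that $\Lambda\otimes I$ is the transform of a nonzero summand $\cU$ of the torsion-free sheaf $a_*\omega_X$. Fourier--Mukai inversion gives $\cG\cong\cU\otimes V'$ in general. The last assertion follows from \ref{red}(4), since $\operatorname{Tor}_{q-1}(\fm^j,\bC)\ne0$ for $j>0$.
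\end{proof}

In particular $\cF_N^+\cong\cU\otimes V_N$.

\begin{cor}\label{member}
Let $N\ne0$ be free with $h^0(M-N)>0$. Then $N\cdot C>0$. If a very general $W\in|N|$ is irreducible, then $W\to A$ is generically finite and
$$(a_*\omega_W)^+\cong\cU\otimes(V_N/V_0),\qquad V_N/V_0\ne0,$$
where $V_0=zV$ is embedded in $V_N$ by the equation of $W$.
\end{cor}

\begin{proof}
Suppose that $W$ is irreducible. By \eqref{gen}, the map $H^0(K+N+P)\to H^0(K_W+P)$ is onto for general $P$. So $H^0(K_W+P)=s_P\cdot(V_N/V_0)$, and this is nonzero because $N$ is free. Apply Proposition \ref{tensor}. Since $\cU$ has support $A$, the map $W\to A$ is surjective, so $N\cdot C>0$. If $W$ is reducible, then $|N|$ is composed with a rational pencil, and we apply the above to a member of that pencil.
\end{proof}

The isomorphisms of Proposition \ref{tensor} are compatible with restriction: the map $\cF_N^+\to(a_*\omega_W)^+$ is the identity of $\cU$ tensored with $V_N\to V_N/V_0$. Indeed, this holds generically for the transforms, which are torsion-free.

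\subsection{Proof of Theorem \ref{main}}
Let $\Sigma\subset\bP^{\chi-1}$ be the image of $|M|$, and put $k=\dim\Sigma\ge1$.

\medskip
{\it Step 1}. The case $k=1$.

There is a fibration $f:X\to\bP^1$ with $M=f^*\OO(e)$, where $e=\chi-1\geq1$. Let $W$ be a very general fiber and $t$ the degree of $W\to A$. Put $r=\dim(V_W/V_0)$. By Corollary \ref{member} and generic vanishing, $r=\chi(\omega_W)\ge1$.

We claim that $\hA\to\Pic^0(W)$ is injective. An element $Q$ of the kernel is torsion, so it is trivial on all general fibers. For general $P$, the systems $|K_W+P|$ and $|K_W+P+Q|$ coincide, which gives $D_P|_W=D_{P+Q}|_W$. A general $D_P$ has no component in a fiber of $f$: such a component would move with $P$, so it would be a general fiber, which is not a fixed divisor. Hence $D_P=D_{P+Q}$ and $Q=0$.

It follows that $a_*\omega_W$ has exactly one flat summand. Next, for torsion $P$, \ref{red}(2) gives
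$$H^q(X,K+W+P)=H^0(\bP^1,R^qf_*(\omega_X\otimes P)(1)).$$
The sheaf $R^qf_*(\omega_X\otimes P)$ is $\OO(-2)$ for $P=0$, and is zero otherwise by the claim. So $\cF_W$ has no flat summand. Taking the ranks of $a_*\omega_W$ and $\cF_W$, we get
$$t=\rho r+1,\qquad g-1+t=\rho(\chi+r).$$
Therefore $g=\rho\chi$ and $\cF_0=\cF_0^+$. By \ref{red}(3),
\begin{equation}\label{UV}
H^0(K_C)=U\cdot V,
\end{equation}
where $U\subset H^0(C,K_C-M)$ is the span of the sections $zs_P|_C$.

Consider the cover $\pi=f|_C:C\to\bP^1$ of degree $t$, and write
$$\pi_*\OO_C=\OO\oplus\bigoplus_{i=1}^{t-1}\OO(-d_i-2),\qquad d_i\ge-1.$$
Then $\pi_*\omega_C=\OO(-2)\oplus\bigoplus\OO(d_i)$. By \eqref{UV}, each $d_i$ is either $-1$ or at least $e$. Let $\nu\ge1$ be the number of $d_i$ of the second kind. Then $\nu(e+1)\le g$, so $\nu\le\rho$.

We now use a classical constraint on scrollar invariants (cf.\ \cite{Oh}). The subbundle $\OO\oplus\OO(-1)^{t-1-\nu}$ of $\pi_*\OO_C$ is a subalgebra, because all remaining summands have degree $\le-3$. It defines an intermediate field, so $t-\nu$ divides $t$, hence divides $\nu$. Thus
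$$\rho r+1=t\le2\nu\le2\rho .$$
We conclude that $r=1$ and $t=\rho+1=g/\chi+1$. This is case (1).

\medskip
{\it Step 2}. If $k\ge2$, then $g=\rho\chi$ and $\Sigma$ is a surface of minimal degree.

A very general $W\in|M|$ is irreducible. Put $v=\dim V_M$ and $m=M\cdot C>0$. By Kawamata--Viehweg vanishing, $H^i(K+M+P)=0$ for $i>n-k$ and all $P$. So $\cF_M$ has no flat summand, and $\cF_M\cong\cU\otimes V_M$.

In the exact sequence
$$\cF_M\to a_*\omega_W\to R^1a_*\omega_X=\OO_A,$$
the image of $\cF_M$ lies in $(a_*\omega_W)^+$. So $a_*\omega_W$ has at most one flat summand, and it has one because $h^q(\omega_W)=1$. Taking ranks, we get
$$m=\rho(v-\chi)+1,\qquad g-1+m=\rho v.$$
Again $g=\rho\chi$, and \eqref{UV} holds. In particular $h^0(C,K_C-M)\ge\rho$. Clifford's theorem gives $2g-2-m\ge2\rho-2$. This says $\rho(3\chi-2-v)\ge1$, that is,
$$v\le3\chi-3.$$

On the other hand, $V_M$ contains $zV^2$, where $V^2\subset H^0(2M)$ is the span of the products of two elements of $V$. Castelnuovo's bound (see \cite{Za}) gives
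$$\dim V^2\ge(k+1)\chi-\tfrac{k(k+1)}2,$$
with equality only if $\Sigma$ has minimal degree. Since $\chi\ge k+1$, the right side exceeds $3\chi-3$ when $k\ge3$. Hence $k=2$, the surface $\Sigma$ has minimal degree, and $V_M=zV^2$ has dimension $3\chi-3$.

\medskip
{\it Step 3}. If $k=2$, then $j(0)=0$.

Let $f:X\to Y$ be the Stein factorization of $X\to\Sigma$. Then $W=f^{-1}(\Gamma)$ for a smooth irreducible ample curve $\Gamma\subset Y$. Put $r=v-\chi=2\chi-3\ge3$.

Suppose that $j(0)>0$, so that $H^{q-1}(\cU)\ne0$. The map $\cF_M\to(a_*\omega_W)^+$ is a split surjection onto $\cU^{\oplus r}$. Hence
$$\alpha:H^{n-2}(X,K+M)\to H^{n-2}(W,K_W)$$
has rank at least $r$. Put $\mathcal R=R^{n-2}f_*\omega_X$. By \ref{red}(2), the source of $\alpha$ is $H^0(Y,\mathcal R(\Gamma))$, and there is an exact sequence
$$0\to\mathcal R\to\mathcal R(\Gamma)\to R^{n-2}f_*\omega_W=\omega_\Gamma .$$
Every section of $\mathcal R$ lifts to $H^{n-2}(X,K)$, so it is killed by $\alpha$. Therefore $g(\Gamma)\ge r$.

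Let $G$ be a very general fiber of $W\to\Gamma$, and let $P$ be a general torsion point of $\hA$. The bundle $f_*(\omega_{W/\Gamma}\otimes P)$ is nef, by Fujita's theorem \cite{Fu} applied to an \'etale cover. Riemann--Roch on $\Gamma$ gives
$$r=h^0(K_W+P)\ge h^0(K_G+P)\,(g(\Gamma)-1)\ge h^0(K_G+P)\,(r-1).$$
So $h^0(K_G+P)\le1$. Since $K_G-D=(M+Z)|_G$ is effective, we get $H^0(K_G+P)=s_P\cdot H^0(K_G-D)\neq0$ for general $P$.

Now $G$ is a very general fiber of $f$, and $\dim a(G)=q-1\ge1$. So $G$ is admissible, and Proposition \ref{tensor} gives $(a_*\omega_G)^+\cong\cU$. This is absurd, because $a(G)\ne A$.

\medskip
{\it Step 4}. If $k=2$, then $\Sigma$ is a plane or a quadric cone.

Let $\theta$ be the pull-back to $X$ of a nonzero $q$-form on $A$. We need the following.

\medskip
{\bf Claim}. {\em Let $S\subset X$ be a smooth irreducible divisor which is generically finite over $A$. Then $\theta|_S\notin s_0\cdot H^0(K_S-D)$.}
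\medskip

Indeed, let $u\in H^0(K_S-D)$. The trace $\Tr(s_Pu)\in H^0(\omega_A\otimes P)$ vanishes for $P\ne0$, hence also for $P=0$ by continuity. But $\Tr(\theta|_S)\ne0$.

By the classification of surfaces of minimal degree, two cases have to be excluded.

First let $\Sigma$ be a smooth scroll or the Veronese surface. Then $M\sim S+N$, where $S$ and $N$ are free, $S$ is irreducible, and $N|_S$ is nontrivial. For a scroll, take for $S$ a connected component of the preimage of a very general ruling. For the Veronese surface, take the preimage of a very general line of $\bP^2$.

By Corollary \ref{member}, $S\to A$ is generically finite and $N\cdot C>0$. So $R^1a_*\OO(K+N)=0$, and $H^1(K+N+P)=0$ for general $P$. Put $L=(K+M)|_S=K_S+N|_S$. Restricting from $X$, we obtain $H^0(L+P)=s_P\cdot H^0(L-D)$ for general $P$. Also $H^q(L+P)=0$ for all $P$, by Serre duality. Hence $a_*\OO_S(L)\cong\cU\otimes H^0(L-D)$, and Step 3 gives
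$$H^0(L)=s_0\cdot H^0(L-D).$$
So $s_0$ divides $h\,\theta|_S$ for every $h\in H^0(N)$. As $N$ is free, $s_0$ divides $\theta|_S$. This contradicts the Claim.

Next let $\Sigma$ be the cone over a rational normal curve of degree $e=\chi-2\ge3$. On a higher model of $X$, the rulings give a morphism $\pi:X\to\bP^1$. Put $N=\pi^*\OO(1)$. Then
$$V=c\cdot H^0(\bP^1,\OO(e))\oplus\bC w$$
for some $c\in H^0(M-eN)$ and $w\in V$. The multiples of $c$ form a subspace of codimension at most one in $V^2$. Since $N\cdot C>0$, the form $\theta\wedge d\pi$ is a nonzero section of $K+2N$. By Steps 2 and 3,
$$c\,h\,\theta\wedge d\pi\in H^0(K+M)=s_0zV^2\quad\text{for all }h\in H^0(\bP^1,\OO(e-2)).$$
The sections $h$ form a space of dimension $e-1\ge2$. So for some $h\ne0$ the corresponding element of $V^2$ is a multiple of $c$, and then $s_0$ divides $h\,\theta\wedge d\pi$. Restricting to a component of a general fiber of $\pi$, we contradict the Claim again.

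Only $\bP^2$ and the quadric cone remain, with $\chi=3$ and $\chi=4$ respectively. This is case (2), and Theorem \ref{main} is proved.\qed

\begin{exmp}\label{ex}
Let $(A,\Theta)$ be a simple principally polarized abelian variety of dimension $q\ge2$, with $\Theta=\operatorname{div}(\vartheta)$ symmetric, and let $g\ge3$. Let $X$ be the double cover $y^2=b$ of $A\times\bP^1$, where $b$ is a general section of $\OO(2\Theta)\boxtimes\OO(2g+2)$.

Then $K_X$ is the pull-back of $\OO(\Theta)\boxtimes\OO(g-1)$. The projection to $A$ is the Albanese map, its general fiber has genus $g$, and $\chi(\omega_X)=g$. We have
$$H^0(2K_X)=H^0\big(\OO(2\Theta)\boxtimes\OO(2g-2)\big)\oplus y\vartheta\cdot H^0(\bP^1,\OO(g-3)).$$
All sections of $2\Theta$ are even. So $-1_A$ lifts to an involution of $X$ which fixes $y/\vartheta$, and $\varphi_2$ factors through the quotient. The fibers of $X\to\bP^1$ are double covers of $A$ with $\chi=1$, as in case (1).

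In this example $\chi=g$. Hence the condition $\chi>g$ for birationality cannot be weakened to $\chi\ge g$.
\end{exmp}

\end{document}
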